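\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmmain}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bdry}{\partial}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}
\title{Tunnel number one, genus one fibered knots via fundamental groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the Baker--Johnson--Klodginski classification of tunnel number one, genus one fibered knots in lens spaces. The proof needs only that the knot group has two generators and that the ambient manifold has abelian fundamental group.
\end{abstract}

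\maketitle

\section{Introduction}

Let $T$ be an oriented torus with one boundary component. A {\em genus one fibered knot}, or {\em GOF-knot}, in a closed oriented $3$--manifold $Y$ is the binding $K$ of an open book with page $T$. The pair $(Y,K)$ is determined by the conjugacy class of its {\em monodromy}, a mapping class of $T$ fixing $\bdry T$ pointwise. A knot, or its exterior, has {\em tunnel number one} if drilling some properly embedded arc out of the exterior leaves a genus two handlebody. The knot group is then generated by two elements.

An {\em $r$--Hopf band} is the page of the open book of $L(r,1)$ whose page is an annulus and whose monodromy is $r$ Dehn twists. We count $L(\pm1,1)=S^3$ and $L(0,1)=S^1\times S^2$ as lens spaces. Plumbing an $r$--Hopf band with a $(\pm1)$--Hopf band gives the fiber of a GOF-knot in $L(r,1)$.

Morimoto \cite{Mo} began the study of GOF-knots in lens spaces, and Baker \cite{Ba1} classified them. Baker, Johnson and Klodginski then found those of tunnel number one.

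\begin{thm}[{\cite[Theorem 1.1]{BJK}}]\label{thm:main}
A tunnel number one GOF-knot in a lens space bounds the plumbing of an $r$--Hopf band and a $(\pm1)$--Hopf band in $L(r,1)$, apart from a single exception up to mirroring. The exception lies in $L(7,2)$. It is the core of $(-1)$--surgery on the boundary of the plumbing of a $7$--Hopf band and a $(+1)$--Hopf band.
\end{thm}

The sign of the surgery is fixed in Remark~\ref{rem:sign}. We deduce Theorem~\ref{thm:main} from a statement with weaker hypotheses.

\begin{thm}\label{thm:groups}
Let $K$ be a GOF-knot in $Y$. If $\pi_1(Y-N(K))$ is generated by two elements and $\pi_1(Y)$ is abelian, then $K$ is one of the knots listed in Theorem~\ref{thm:main}.
\end{thm}

The proof in \cite{BJK} has two halves. The first finds the monodromy by a sweep-out argument adapted from Cooper and Scharlemann \cite{CS}. The second decides when the ambient manifold is a lens space. It uses the classification of involutions of lens spaces, the description of two bridge links as closed $3$--braids, hyperbolization, Moser's surgery theorem, the Cyclic Surgery Theorem, and a computer test of conjugacy of braids. We keep the two halves but use none of these tools. For the first half we use a short algebraic argument of Levitt and Metaftsis \cite{LM}. For the second we write down a non-abelian quotient of $\pi_1(Y)$ in every case that must be excluded. The main step is one application of the intermediate value theorem.

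The second half can also be quoted from later work. The manifolds in question are surgeries on the Whitehead link \cite{BJK}, and the lens spaces among these can be read from Martelli and Petronio's classification of the exceptional fillings of the magic manifold \cite{MP}; see \cite[Section 2.1]{Ba2}. They are also surgeries on twist knots, to which the winding number argument of Bowden and Howie \cite{BoH} applies. That argument rests on Burde's analysis \cite{Bu} of the $SU(2)$ representations of two bridge knot groups; see also Klassen \cite{Kl}. The idea of obstructing a cyclic surgery by moving along an arc of representations comes from these sources. Our arc consists of representations of the torus bundle group, whose character variety was computed by Baker and Petersen \cite{BP}. What we add is a parametrization of this arc by one angle, explicit enough that the whole argument can be checked by hand without any of these results.

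Section~\ref{sec:2} finds the monodromy, and Section~\ref{sec:3} presents the group of the ambient manifold. The non-abelian quotients are built in Section~\ref{sec:4}. Theorems~\ref{thm:main} and~\ref{thm:groups} are proved in Section~\ref{sec:5}. For background on mapping classes see \cite{FM}, and for braids, branched covers, lens spaces and the table of knots see \cite{BZ}.

\section{The monodromy of a two-generator, once-punctured torus bundle}\label{sec:2}

Let $s_1,s_2$ be positive Dehn twists along curves $c_1,c_2\subset T$ that meet once, and let $\delta$ be the positive twist along $\bdry T$. With base point on $\bdry T$, choose free generators $x,y$ of $\pi_1(T)$ such that $w=xyx^{-1}y^{-1}$ is the boundary loop and
\begin{equation}\label{eqn:twists}
s_1\colon\ x\mapsto x,\quad y\mapsto yx;\qquad\qquad
s_2\colon\ x\mapsto xy^{-1},\quad y\mapsto y.
\end{equation}
Maps are composed from right to left. We use the following standard facts \cite{FM}.
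\begin{itemize}
\item The twists satisfy $s_1s_2s_1=s_2s_1s_2$ and $(s_1s_2s_1)^4=\delta$.
\item The mapping classes acting trivially on $H_1(T)$ are the powers of $\delta$.
\item Every automorphism of $H_1(T)$ is induced by a homeomorphism of $T$, possibly orientation reversing.
\end{itemize}
Conjugating the monodromy by an orientation reversing homeomorphism replaces a GOF-knot by its mirror image.

For $r,\ell\in\Z$, let $K_{r,\ell}\subset Y_{r,\ell}$ be the GOF-knot with monodromy
\[ \phi_{r,\ell}=\delta^{\ell}s_1^{r}s_2 .\]

The next lemma replaces \cite[Lemma 2.1]{BJK}. The first paragraph of its proof is the argument of Levitt and Metaftsis \cite[Section 2 and Lemma 3.1]{LM}.

\begin{lemma}\label{lem:monodromy}
A GOF-knot whose group is generated by two elements is, up to mirroring, $K_{r,\ell}$ for some $r,\ell\in\Z$.
\end{lemma}

\begin{proof}
Let $\phi$ be the monodromy and put $H=H_1(T)\cong\Z^2$. The knot group $\pi_1(T)\rtimes\Z$ maps onto $H\rtimes_{\phi_*}\Z$, which therefore has a generating pair $u,v$. Running the Euclidean algorithm on their images in $\Z$, we may assume that $u$ maps to $1$ and $v\in H$. An element of $H$ is a word in $u,v$ with exponent sum zero in $u$. So $H$ is generated by the conjugates $u^nvu^{-n}$, that is, by the $\phi_*$--orbit of $v$. By the Cayley--Hamilton theorem $\phi_*+\phi_*^{-1}$ is multiplication by an integer. Hence $v$ and $\phi_*^{-1}v$ already generate $H$, and so form a basis.

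After conjugating $\phi$ by a homeomorphism of $T$, we may thus assume $v=[x]$ and $\phi_*^{-1}v=[x]+[y]$. Since $s_2^{-1}(x)=xy$, the map $\phi s_2^{-1}$ fixes $[x]$. It has determinant one on $H$, so it acts there as $s_1^r$ for some $r$. Therefore $\phi s_2^{-1}=\delta^\ell s_1^r$ for some $\ell$.
\end{proof}

\begin{lemma}\label{lem:tunnel}
Every $K_{r,\ell}$ has tunnel number one.
\end{lemma}

\begin{proof}
Put $\phi=\phi_{r,\ell}$. The curve $\phi^{-1}(c_1)=s_2^{-1}(c_1)$ meets $c_1$ once, and hence so does $\phi(c_1)$. So $T$ is the plumbing of an annular neighborhood $A$ of $c_1$ with $\phi(A)$. Drill out of the exterior an arc in a fiber whose complement in that fiber is $A$. What remains is $T\times[0,1]$ with $A\times\{1\}$ glued to $\phi(A)\times\{0\}$.

Without disturbing these annuli, we may shrink $T\times[0,1]$ to the union of the solid tori $A\times[\frac12,1]$ and $\phi(A)\times[0,\frac12]$, which meet in a disk. The gluing stacks them into one solid torus, and the disk identification adds a $1$--handle. The result is a genus two handlebody.
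\end{proof}

\begin{remark}\label{rem:sign}
The monodromy of a plumbing is the product of the monodromies of its pieces \cite{St,Ga}. So $s_1^rs_2^{\pm1}$ is the monodromy of the plumbing of an $r$--Hopf band and a $(\pm1)$--Hopf band. In particular, $K_{r,0}$ bounds such a plumbing in $L(r,1)$.

We sign slopes so that $1/\ell$ surgery on a GOF-knot multiplies its monodromy by $\delta^\ell$, as in the proofs of Lemma 5.1 and Theorem 1.1 of \cite{BJK}. With the opposite sign, used in \cite[Remark 3.3]{BJK}, the coefficient $-1$ in Theorem~\ref{thm:main} reads $+1$. In either convention the exceptional knot is $K_{7,-1}$.
\end{remark}

\section{Genus one fibered knots via fundamental groups}\label{sec:3}

The ambient manifold of $K_{r,\ell}$ has a presentation in which $r$ and $\ell$ each occur once. Its first two relations present the knot group; compare \cite[Section 2.1]{BP}.

\begin{lemma}\label{lem:presentation}
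The group $\pi_1(Y_{r,\ell})$ has generators $x,y,t$ and relations
\begin{align}
t^{-1}xt&=xy,\label{eqn:R1}\\
tyt^{-1}&=yx^r,\label{eqn:R2}\\
t&=w^\ell,\label{eqn:R3}
\end{align}
where $w=xyx^{-1}y^{-1}$. In any group, \eqref{eqn:R1} and \eqref{eqn:R2} imply that $t$ commutes with $w$.
\end{lemma}

\begin{proof}
By \eqref{eqn:twists}, the map $s_1s_2s_1$ fixes $w$ and sends $x\mapsto y^{-1}$ and $y\mapsto w^{-1}x$. Its square sends $x\mapsto x^{-1}w$ and $y\mapsto w^{-1}y^{-1}$. Squaring again gives $\delta(g)=w^{-1}gw$ for all $g\in\pi_1(T)$.

By van Kampen's theorem, $\pi_1(Y_{r,\ell})$ is the quotient of $\pi_1(T)$ by the relations $\phi_{r,\ell}(g)=g$. Replace $g$ by $s_2^{-1}(g)$ and put $t=w^\ell$. The relations become
\[ t^{-1}s_1^r(g)\,t=s_2^{-1}(g),\]
and it suffices to impose them for $g=x$ and $g=y$. This gives \eqref{eqn:R1} and \eqref{eqn:R2}. Conversely, those two relations imply the displayed one for every word $g$ in $x,y$. Taking $g=w$ gives $t^{-1}wt=w$.
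\end{proof}

\section{Genus one fibered knots in manifolds with abelian group}\label{sec:4}

To show that $\pi_1(Y_{r,\ell})$ is non-abelian, it is enough to solve \eqref{eqn:R1}--\eqref{eqn:R3} in some group with $w\ne1$. We do this in a dihedral group, in a modular group, or in $SO(3)$.

\begin{prop}\label{prop:abelian}
If $\pi_1(Y_{r,\ell})$ is abelian, then $\ell=0$ or $(r,\ell)$ is $(5,-1)$ or $(7,-1)$.
\end{prop}

\begin{proof}
Assume that $\ell\neq0$ and that $(r,\ell)$ is neither of the two listed pairs.

\medskip
{\bf Case A: $r$ is even.}
In the dihedral group of order $2|4\ell+1|\geq6$, let $x$ be a reflection, let $t$ be a rotation of order $|4\ell+1|$, and put $y=t^2$. Then \eqref{eqn:R1} and \eqref{eqn:R2} hold, and $w=t^{-4}$. So $w^\ell=t\neq1$.

\medskip
{\bf Case B: $\ell=-1$.}
The integer matrices
\[ x=\mat1101,\qquad y=\mat2{-1}{-1}1,\qquad t=\mat31{-1}0 \]
satisfy
\[ xt=txy=yx=\mat21{-1}0,\qquad ty=-yx^6t=\mat5{-2}{-2}1 .\]
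The first equalities give \eqref{eqn:R1} and $t=w^{-1}$. The last give \eqref{eqn:R2} in the group $SL_2(\Z/m\Z)/\{\pm I\}$, where $m=|r-6|$. Since $m\ne1$, the element $w=t^{-1}$ is nontrivial in this group.

\medskip
{\bf Case C: $r$ is odd and $\ell\ne0,-1$.}
We work in $SO(3)$, viewed as the unit quaternions modulo $\pm1$. We first choose an angle and then build the solution from it.

\smallskip
{\em Choosing the angle.} For $\theta\in[0,\pi/2]$ put
\[ \eta=r\theta/2,\qquad C=\cos(\theta-\eta). \]
We have $|C|=\cos\theta$ at $\theta=0$. Since $r$ is odd, $|C|>\cos\theta$ at $\theta=\pi/2$. Let $\theta_0<\pi/2$ be the largest $\theta$ at which $|C|=\cos\theta$. On $J=[\theta_0,\pi/2]$ we have $|C|\geq\cos\theta$ and $C\neq0$, so we can define continuous functions
\[ \rho=\frac{\cos\theta}{C},\qquad q=\sqrt{1-\rho^2},\qquad \alpha=2\arcsin(q\sin\theta). \]
Then $\alpha(\theta_0)=0$ and $\alpha(\pi/2)=\pi$, while $0<\alpha<\pi$ in the interior of $J$. Also
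\begin{equation}\label{eqn:q}
q^2=\frac{C^2-\cos^2\theta}{C^2}=\frac{\sin\eta\,\sin(2\theta-\eta)}{C^2}.
\end{equation}
Define
\[ \Phi(\theta)=\cos\ell\alpha+\frac{\sin\ell\alpha}{\sin\alpha}\cdot
\frac{\sin2\theta\,\cos\eta\,\sin(2\theta-\eta)}{C^2}. \]
This is continuous on $J$, because $\sin\ell\alpha/\sin\alpha$ is a polynomial in $\cos\alpha$. We have $\Phi(\pi/2)=(-1)^\ell$, and $\Phi$ also takes the opposite sign:
\begin{itemize}
\item If $|\ell|\geq2$, then $\Phi=(-1)^{\ell-1}$ at a point where $\alpha=\pi-\pi/|\ell|$.
\item If $\ell=1$, consider $\theta_0$, where $q=0$. By \eqref{eqn:q}, either $\sin(2\theta-\eta)=0$ there and $\Phi=1$, or $\sin\eta=0$ there and $\Phi=1+\sin^2(2\theta)/C^2$.
\end{itemize}
So $\Phi$ has a zero in the interior of $J$. From now on $\theta$ is such a zero.

\smallskip
{\em The first two relations.} Recall that $k\zeta=\bar\zeta k$ for $\zeta\in\R+\R i$. Put
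\[ x=e^{i\theta},\qquad P=\rho e^{i(\theta-\eta)},\qquad z=P+qk,\qquad y=x^{-1}z. \]
The quaternion $z$ has norm one, real part $\cos\theta$, and no $j$--component. Hence for some $\gamma\in\R$,
\[ z=\cos\theta+\sin\theta\,(i\cos2\gamma+k\sin2\gamma)=e^{-j\gamma}xe^{j\gamma}. \]
Changing the signs of $\theta$ and $\gamma$ in the second equality gives $e^{j\gamma}x^{-1}e^{-j\gamma}=\bar P+qk$. Now set
\[ t=e^{-i\eta}e^{j\gamma}. \]
Then $t^{-1}xt=z=xy$, which is \eqref{eqn:R1}. Relation \eqref{eqn:R2} holds because
\begin{align*}
tyt^{-1}=(tx^{-1}t^{-1})x&=e^{-i\eta}(\bar P+qk)e^{i(\eta+\theta)}=\rho e^{i\eta}+qe^{-i(\theta+2\eta)}k,\\
yx^r&=e^{-i\theta}(P+qk)e^{2i\eta}=\rho e^{i\eta}+qe^{-i(\theta+2\eta)}k.
\end{align*}

\smallskip
{\em The third relation.} We compute
\[ w=z\,(x^{-1}z^{-1}x)=(P+qk)(\bar P-qe^{-2i\theta}k)
=1-q^2+q^2e^{2i\theta}+qP(1-e^{-2i\theta})k. \]
The real part is $1-2q^2\sin^2\theta=\cos\alpha$. So $w\neq\pm1$, and $w=\cos\alpha+\nu\sin\alpha$ for a unit imaginary quaternion $\nu$ with $i$--component
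\[ \nu_1=\frac{q^2\sin2\theta}{\sin\alpha}\neq0. \]
By Lemma~\ref{lem:presentation}, $t$ commutes with $w$, so $t=a+b\nu$ with $a,b\in\R$. The real part and $i$--component of $t=e^{-i\eta}e^{j\gamma}$ are
\[ a=\cos\eta\cos\gamma,\qquad b\nu_1=-\sin\eta\cos\gamma. \]
The imaginary part of $tw^{-\ell}$ is $(b\cos\ell\alpha-a\sin\ell\alpha)\nu$. Using \eqref{eqn:q}, we find
\begin{align*}
(b\cos\ell\alpha-a\sin\ell\alpha)\,\nu_1
&=-\cos\gamma\,\Bigl(\sin\eta\cos\ell\alpha+q^2\sin2\theta\cos\eta\,\frac{\sin\ell\alpha}{\sin\alpha}\Bigr)\\
&=-\cos\gamma\,\sin\eta\;\Phi(\theta)=0.
\end{align*}
As $\nu_1\neq0$, the unit quaternion $tw^{-\ell}$ is real, and so $t=\pm w^\ell$. Thus all three relations hold in $SO(3)$, with $w\neq1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:5}

It remains to recognize the two knots with $\ell=-1$ left by Proposition~\ref{prop:abelian}.

\begin{lemma}\label{lem:two}
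The knot $K_{5,-1}$ bounds the plumbing of a $(-5)$--Hopf band and a $(-1)$--Hopf band. The knot $K_{7,-1}$ lies in $L(7,2)$, up to orientation, and bounds no plumbing of an $r$--Hopf band and a $(\pm1)$--Hopf band.
\end{lemma}

\begin{proof}
Write $\sim$ for conjugacy. By the braid relation, conjugation by $s_1s_2s_1$ exchanges $s_1$ and $s_2$, and the element
\[ D=(s_1s_2s_1)^2=s_1^2s_2s_1^2s_2 \]
is central. Recall that $D^2=\delta$. For every $n$,
\begin{equation}\label{eqn:D}
s_1^ns_2D^{-1}=s_1^{n-2}s_2^{-1}s_1^{-2}\sim s_1^{n-4}s_2^{-1}.
\end{equation}
Applying \eqref{eqn:D} with $n=5$ and then with $n=-1$ gives
\[ \phi_{5,-1}\sim s_1s_2^{-1}D^{-1}\sim s_2s_1^{-1}D^{-1}\sim s_1^{-1}s_2D^{-1}\sim s_1^{-5}s_2^{-1}, \]
which proves the first claim. Applying it with $n=7$ gives
\[ \phi_{7,-1}\sim s_1^3s_2^{-1}D^{-1}\sim s_1s_2^{-2}s_1^{-2}s_2^{-1}. \]

An open book whose monodromy is a word in $s_1,s_2$ is the double cover of $S^3$ branched over the closure of the same word in the $3$--braid generators \cite{BiH}. Here that closure is a knot with a six-crossing diagram. Its determinant is $|H_1(Y_{7,-1})|$, which is $7$ by Lemma~\ref{lem:presentation}. Up to mirroring, the nontrivial prime knots with at most six crossings have determinants $3,5,5,7,9,11,13$, and the composite ones have determinant $9$. The one with determinant $7$ is $5_2$, the two bridge knot $\mathfrak b(7,2)$, whose double branched cover is $L(7,2)$.

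Finally, the plumbings lie in the spaces $L(r,1)$. None of these is homeomorphic to $L(7,2)$, since $2\not\equiv\pm1 \pmod 7$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
By Lemma~\ref{lem:monodromy}, after mirroring if necessary, $K=K_{r,\ell}$. By Proposition~\ref{prop:abelian}, $K$ is $K_{r,0}$, $K_{5,-1}$ or $K_{7,-1}$. By Remark~\ref{rem:sign} and Lemma~\ref{lem:two}, the first two bound plumbings of the required kind and the third is the exceptional knot. The mirror image of such a plumbing is another, with the signs of both bands reversed.
\end{proof}

\begin{thmmain}
A tunnel number one GOF-knot in a lens space bounds the plumbing of an $r$--Hopf band and a $(\pm1)$--Hopf band in $L(r,1)$, apart from a single exception up to mirroring. The exception lies in $L(7,2)$. It is the core of $(-1)$--surgery on the boundary of the plumbing of a $7$--Hopf band and a $(+1)$--Hopf band.
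\end{thmmain}

\begin{proof}
The exterior of such a knot is a genus two handlebody with a $2$--handle attached, so its group has two generators. A lens space has cyclic fundamental group. Hence Theorem~\ref{thm:groups} applies. The exception does occur: $K_{7,-1}$ has tunnel number one by Lemma~\ref{lem:tunnel}, and by Lemma~\ref{lem:two} it lies in $L(7,2)$ and is not one of the plumbings.
\end{proof}

\begin{remark}
Every plumbing in Theorem~\ref{thm:main} is bounded by some $K_{r,0}$ or its mirror image, so it too has tunnel number one by Lemma~\ref{lem:tunnel}. Moreover, the exterior of $K_{r,\ell}$ does not depend on $\ell$. So Lemma~\ref{lem:monodromy} also recovers \cite[Theorem 1.2]{BJK}: an orientable once-punctured torus bundle of tunnel number one is the exterior of a GOF-knot in some $L(r,1)$.
\end{remark}

\end{document}
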